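# The Sample Complexity of Prophet Secretary is Θ(1/ε)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristi and Ziliotto showed that $O(\varepsilon^{-5})$ samples per distribution suffice to come within $\varepsilon$ of the optimal competitive ratio in the prophet secretary and free-order problems. We prove that for prophet secretary $\Theta(1/\varepsilon)$ samples are necessary and sufficient, although the optimal ratio itself is unknown. The lower bound also holds for i.i.d. values, where it matches the known upper bound. For free order we reduce the number of samples to $O(\varepsilon^{-2}\log(1/\varepsilon))$.

## 1. Introduction

There are $n$ items with independent nonnegative values $X_i\sim F_i$, and $M(F)=\mathbb E\max_iX_i<\infty$. A gambler sees the items (identity and value) one at a time and may irrevocably accept one. The order is uniformly random in *prophet secretary* (PS) and chosen by the gambler in *free order* (FO). In the IID model all $F_i$ are equal.

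Let $C_{\rm PS},C_{\rm FO},C_{\rm IID}$ be the largest fractions of $M(F)$ that can always be guaranteed when $F$ is known. The known bounds are:

- $C_{\rm IID}\approx0.7454$, with the worst case approached as $n\to\infty$ [HK82, K86, CFH+17];
- $0.688\le C_{\rm PS}\le0.7235$ [CHLT25, GMS23];
- $0.745\le C_{\rm FO}\le C_{\rm IID}$ [PT26].

Let $C_\bullet(k)$ be the corresponding supremum for randomized algorithms that know only $n$ and $k$ independent samples of each $F_i$.

**Previous results.** Cristi and Ziliotto [CZ24] proved that $k=O(\varepsilon^{-5})$ gives $C_\bullet(k)\ge C_\bullet-\varepsilon$ in all three models. To our knowledge this is the best previous bound for PS and FO. For IID, the bound $O(\varepsilon^{-6})$ of [RWW20] was improved to $O(1/\varepsilon)$ in [CCES24], and $\Omega(n)$ samples in total are necessary [CDFS19]. We know of no previous lower bound on $k$ that grows as $\varepsilon\to0$.

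**New results.** Throughout, $c$ and $K$ denote positive absolute constants that may change from line to line. We have not optimized them, and the constants in Theorems 1 and 2 are far from practical.

**Theorem 1.** For all $k\ge1$, $\quad c/k\le C_{\rm PS}-C_{\rm PS}(k)\le K/k$.

**Theorem 2.** For all $k\ge1$, $\quad C_{\rm IID}-C_{\rm IID}(k)\ge c/k$. Thus the bound of [CCES24] is tight.

**Theorem 3.** For all $k\ge2$, $\quad C_{\rm FO}-C_{\rm FO}(k)\le K\sqrt{(\log k)/k}$.

Both algorithms take a parameter $\gamma\in[1/2,C_\bullet]$ and achieve $\gamma$ minus the stated error, using $\mathrm{poly}(n,k)+2^{\mathrm{poly}(k)}$ arithmetic operations. For fixed $\varepsilon$, a suitable rational $\gamma$ can be hard-wired, so the running time is polynomial in $n$, as in [CZ24]. We do not determine the tight rate for free order.

**Approach.** As observed in [CZ24], an algorithm is protected against unseen upper tails if it reaches every item with probability $\gamma$. We enforce this with one Lagrange multiplier, a *salary* paid for waiting. Samples give estimation errors of order $k^{-1/2}$. We show that on nearly worst-case instances these errors cost only their square, and that all other instances have enough slack to absorb them.

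**Conventions.** A *row* consists of one sample of every item. When outcomes are ranked, ties are broken by independent uniform labels. The *mass* of a set of outcomes is the expected number of items that fall in it. If the mass is $\Lambda$, then no item falls in the set with probability at most $e^{-\Lambda}$. We write
$$u(x)=\sum_i\mathbb P(X_i>x).$$
We use the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality in this form: the sup-norm error of the empirical distribution function of $N$ points has second moment at most $1/N$.

## 2. Stopping with a salary

Give the items i.i.d. uniform arrival times $t_i\in[0,1]$, which the gambler can simulate. For a stopping rule, let $I$ be the accepted item and $\theta=t_I$. If nothing is accepted, put $X_I=0$ and $\theta=1$. An item is *reached* if no earlier item is accepted.

In the problem $(F,b)$ with salary $b\ge0$, the objective is $\mathbb E[X_I+b\theta]$. Let $W(\beta,S)$ be the optimal value with salary $\beta$ and item set $S$, and let $W_F(b)=W(b,[n])$. Then $W(\beta,\emptyset)=\beta$ and
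$$W(\beta,S)=\mathbb E\big[\beta U+\max\{X_j,\;W(\beta(1-U),S\setminus j)\}\big],\tag{1}$$
where $U$ is the minimum of $|S|$ uniforms and $j$ is uniform in $S$.

The function $W$ is nondecreasing in both arguments, and convex and 1-Lipschitz in $\beta$. It is unaffected by *null* (identically zero) items. It satisfies $\beta\le W(\beta,S)\le\beta+M(S)$, where $M(S)=\mathbb E\max_{i\in S}X_i$.

Put $S_i=\{j:t_j>t_i\}$ and $\tau_i=W(b(1-t_i),S_i)$. These thresholds are independent of the values. *The optimal rule* accepts the first $i$ with $X_i>\tau_i$. The *regret* of a rule is $W_F(b)-\mathbb E[X_I+b\theta]$. Telescoping (1) gives
$$\text{regret}=\mathbb E\sum_{i\text{ reached}}|X_i-\tau_i|\,\mathbf 1\{\text{the decision on $i$ differs from }\mathbf 1_{X_i>\tau_i}\}.\tag{2}$$

Define the *slack*
$$h_F(b)=W_F(b)-\gamma\,(M(F)+b).$$
Sections 2 and 3 treat two settings at once:

- **(A)** all instances, with $\gamma\in[1/2,C_{\rm PS}]$;
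- **(B)** i.i.d. instances with a fixed, sufficiently large $n$, and $\gamma=C_{\rm IID}-n^{-1/2}$.

In both settings $1/2\le\gamma\le3/4$. All changes of distributions made below preserve setting (B).

**Lemma 1.** We have $h_F(b)\ge0$ for all $b\ge 0$. In particular, $W(\beta,S)\ge(\beta+M(S))/2$ for every instance.

*Proof.* For any set $H$ of $N$ items and any rule, DKW applied to the arrival times gives
$$\frac1N\sum_{j\in H}\mathbb P(j\text{ reached})\le\mathbb E\theta+N^{-1/2}.\tag{3}$$
Independently with probability $p$, replace each value in $H$ by $b/(Np)$. As $p\to0$, the expected maximum tends to $M(F)+b$. Any rule earns at most
$$\mathbb EX_I+\frac bN\sum_{j\in H}\mathbb P(j\text{ reached})+o(1),$$
where these quantities refer to its run on the unmodified values. By (3), this is at most $W_F(b)+bN^{-1/2}+o(1)$. In (A), let $H$ consist of $N\to\infty$ added null items. In (B), let $H=[n]$. ∎

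A *table* is a nonnegative function $w(\beta,S)$ that is nondecreasing in both arguments. The rule $A(w,b)$ accepts the first $i$ with $X_i>w(b(1-t_i),S_i)$. Let $\rho(b)$ be its expected stopping time.

**Lemma 2.**

(a) The stopping time is pathwise nondecreasing in $b$. For $b<b'$ we have $\rho(b')-\rho(b)\le2(b'-b)/b'$.

(b) With $p_i=\mathbb P(X_i>w(b,[n]))$, we have $\mathbb P(i\text{ reached})\ge\rho(b)+p_i\rho(b)^2/2$. Also $\mathbb P(i\text{ reached}\mid t_i,X_i)\ge\mathbb P(\theta=1)$.

(c) Let $w=W$. If an affine function of slope $\sigma\in[0,1]$ lies below $W_F$ on $[0,\infty)$, then its gap to $W_F$ at $b$ is at least $b(\sigma-\rho(b))^2/4$.

*Proof.* (a) Monotonicity is clear. Let $p=b/b'$. Independently *keep* each item with probability $p$. Give a kept item the time $t_i'=1-p(1-t_i)$, and give any other item a uniform time in $[0,1-p]$. The new times are i.i.d. uniform.

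For a kept item, $b'(1-t'_i)=b(1-t_i)$ and $S_i'\subseteq S_i$. So its threshold in the run $(b',t')$ is no larger than in the run $(b,t)$. If the item accepted in the run $(b,t)$ is kept, it follows that $1-\theta'\ge p(1-\theta)$. Hence $1-\rho(b')\ge p^2(1-\rho(b))$, which implies the claim.

(b) Let $\theta^i$ be the stopping time when $t_i$ is moved to 1. It depends on neither $t_i$ nor $X_i$. The move leaves thresholds before $t_i$ unchanged and can only raise those of later items. So $\theta\le\theta^i$, and $i$ is reached exactly when $t_i<\theta^i$. This proves the second claim and shows that $\mathbb P(i\text{ reached})=\mathbb E\theta^i$.

If $X_i>w(b,[n])$, then also $\theta\le t_i$. Therefore
$$\mathbb E\theta^i-\rho(b)\ge p_i\,\mathbb E(\theta^i-t_i)^+=p_i\,\mathbb E[(\theta^i)^2]/2\ge p_i\rho(b)^2/2.$$

(c) Assume $b>0$. Since $\rho$ is a subgradient of $W_F$, part (a) gives
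$$W_F(b+d)\le W_F(b)+d\rho(b)+d^2/b\qquad(d\ge-b).$$
So the gap at $b$ is at least $d(\sigma-\rho(b))-d^2/b$. Take $d=b(\sigma-\rho(b))/2$. ∎

The next lemma is a version of the "long shot" reduction of Hill and Kertz.

**Lemma 3.** Let $v>W_F(0)$, and let $F'$ be the instance with values $\min(X_i,v)$. Put $T_i=\mathbb E(X_i-v)^+$ and $T=\sum_iT_i$. If $\rho$ is the expected stopping time of the optimal rule for $(F',T)$, then
$$W_F(0)\ge W_{F'}(T)+\frac{\rho^2}2\sum_iT_i\,\mathbb P(X_i>v).$$

*Proof.* Suppose $b\le T$ and $W_{F'}(b)<v$. The optimal rule for $(F',b)$ accepts any reached item with $X_i>v$. On the uncapped values it earns
$$W_{F'}(b)-b\rho(b)+\sum_iT_i\,\mathbb P(i\text{ reached}).$$
By Lemma 2(b),
$$W_F(0)\ge W_{F'}(b)+\tfrac12\rho(b)^2\sum_iT_i\,\mathbb P(X_i>v).$$
Thus on $[0,T]$ the continuous function $W_{F'}$ avoids the interval $(W_F(0),v)$. Since $W_{F'}(0)\le W_F(0)$, it stays below $v$, and we may take $b=T$. ∎

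## 3. The structure of nearly worst-case instances

Call $F$ *normalized* if its values lie in $[0,1]$ and $M(F)\ge1/4000$. Call a normalized $F$ *regular* if
$$u(x)\le Lx^{-1/4}\quad\text{for all }x>0,\qquad L=100.$$
Integrating $u$ shows that a regular instance satisfies $\sum_i\mathbb EX_i\le\sum_i\mathbb EX_i^{3/4}\le2L$.

**Lemma 4.** There are absolute constants $b_0\in(0,1/4)$ and $c_0>0$ such that $h_F(b)\ge c_0$ for all normalized $F$ and all $b\le2b_0$.

*Proof.* Since $h_F$ is 1-Lipschitz, it suffices to treat $b=0$. Write $M=M(F)$. If $W_F(0)\ge0.8M$, we are done. Otherwise apply Lemma 3 with $v=0.8M$, and note that $T\ge0.2M$.

Put $d=M(F')+T-M\ge0$ and $q=\frac12\sum_iT_i^2$. Since $\max_iz_i\le1-\prod_i(1-z_i)$ on $[0,1]^n$,
$$M-M(F')\le1-\prod_i(1-T_i)\le1-e^{-T}+q.$$
So $d+q\ge T-1+e^{-T}\ge c$. Lemma 3 and $\mathbb P(X_i>v)\ge T_i$ give
$$h_F(0)\ge h_{F'}(T)+\gamma d+\rho^2q.$$
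If $\rho\ge1/4$, this is at least $(d+q)/16$. Otherwise Lemmas 1 and 2(c) give $h_{F'}(T)\ge T(\gamma-\rho)^2/4\ge T/64$. ∎

**Lemma 5.** If $F$ is normalized but not regular, and $u(0)\le\Lambda$, then $h_F(b)\ge\Lambda^{-9}$ for all $b\in[0,1]$.

*Proof.* Choose $x\in(0,1)$ with $u(x)>\ell:=Lx^{-1/4}$. Then $L\le\ell\le\Lambda$. Call the top outcomes of mass $\ell-1$ *high*, and the next outcomes of mass 1 *medium*. All of them exceed $x$. Put
$$\delta=\frac{x}{40\ell},\qquad s=\frac{x\delta}{160},\qquad X_i'=(X_i-s)\mathbf 1\{i\text{ high}\}.$$
Lemma 1 gives $W_{F'}(b)\ge\gamma(M(F)+b)-\gamma s-e^{1-\ell}$.

Let $A$ be the optimal rule for $(F',b)$, with thresholds $\tau'_i$. If $A$ accepts an item with probability at least $0.9$, running it on $F$ shows that $W_F(b)\ge W_{F'}(b)+0.9s$.

Otherwise, let $E_j$ be the event that $j$ is medium, $t_j\ge1-\delta$, $A$ reaches $j$, and $\tau'_j\le x/2$. Condition on the first two requirements. By Lemma 2(b), $j$ is reached with probability at least $0.1$. The conditional mean of $\tau_j'$ is at most $\delta(b+\sum_i\mathbb EX_i')\le\delta\ell$, so $\tau'_j>x/2$ has probability at most $1/20$. The medium mass is 1, so Bonferroni's inequality gives
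$$\mathbb P\Big(\bigcup_jE_j\Big)\ge\delta/20-\delta^2\ge\delta/40.$$
Modify $A$ to accept $j$ also when $E_j$ occurs. By (2), such an acceptance costs at most $x/2$ in the problem $(F',b)$, while it earns at least $x$ more on $F$. Hence $W_F(b)\ge W_{F'}(b)+2s$.

In both cases,
$$h_F(b)\ge s/10-e^{1-\ell}=L^8\ell^{-9}/64000-e^{1-\ell}\ge\ell^{-9}.\qquad∎$$

**Lemma 6.** If $F$ is regular and $b\in[b_0,1]$, then each $\tau_i$ has a density that is at most $Kz^{-1/4}$ at $z>0$.

*Proof.* Fix $\beta\in(0,1]$ and $S$, and let $z=W(\beta,S)$. Let $S'$ be the items of $S$ that arrive after time $1/2$, and let $Z=W(\beta/2,S')\le z$. By Lemma 1, $\mathbb EZ\ge(\beta+M(S))/4\ge z/4$. So $\mathbb P(Z\ge z/8)\ge1/8$.

All thresholds before time $1/2$ are at least $Z$. A value above $z/8$ arrives before time $\delta=(z/8)^{1/4}/(16L)$ with probability at most $1/16$. So the optimal rule has $\mathbb E\theta\ge\delta/16$. This means that $\partial_\beta W\ge cW^{1/4}$ almost everywhere, and therefore $W^{3/4}$ increases in $\beta$ at rate at least $c$.

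Now fix all arrival times except $t_i$. As $t_i$ grows, $S_i$ shrinks, so $\tau_i^{3/4}$ decreases at rate at least $cb_0$. Hence $\tau_i^{3/4}$ has a bounded density, which is the claim. ∎

For regular $F$, put $m_i=\mathbb EX_i$ and $\Xi=\sum_i(X_i-m_i)$. Then $\mathbb E\Xi^2\le2L$. For $|s|\le1/2$, define the *tilted* instance $F^s$ by
$$dF_i^s(x)=(1+s(x-m_i))\,dF_i(x).$$
The likelihood ratio of a row is $D_s=\prod_i(1+s(X_i-m_i))$. Expanding the product into orthogonal terms gives
$$\mathbb ED_s^2\le e^{2Ls^2},\qquad\|D_s-1-s\Xi\|_2\le Ks^2.\tag{4}$$

The next lemma says that tilting upward makes every good rule stop earlier.

**Lemma 7.** There are absolute constants $\eta_0\in(0,c_0)$ and $c_1>0$ with the following property. If $F$ is regular, $b\in[0,1]$ and $h_F(b)\le\eta_0$, then every rule with regret at most $\eta_0$ satisfies $\mathbb E[\theta\,\Xi]\le-c_1$.

*Proof.* All constants below are independent of $\eta_0$, which is chosen small at the end. By Lemma 4, $b\ge b_0$.

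*Step 1: $M(F)-\max_im_i\ge c_2$ for an absolute $c_2>0$.* In (B), this follows from $m_i\le2L/n$. In (A), let $p=\sqrt3-1$, the constant from the example of [CSZ21]. Accept the item of largest mean if it arrives after time $1-p$, and accept nothing else. This earns
$$p\max_im_i+b(1-p^2/2)=p(\max_im_i+b).$$
But $W_F(b)\le0.7235(M(F)+b)+\eta_0$ and $p>0.732$, so the claim follows.

*Step 2: a good rule that responds to the values.* Put $s=\sqrt{\eta_0}$ and $X_i'=(X_i+s(X_i-m_i))^+$. By Step 1, $M(F')\ge M(F)+sc_2$.

Let $A'$ be the optimal rule for $(F',b)$, with thresholds $\tau_i'$ and stopping time $\theta'$. Let $r'$ be its regret as a rule for $(F,b)$, and put
$$\Gamma=\sum_i\mathbb E[(X_i-m_i)\mathbf 1\{A'\text{ accepts }i\}]\le1.$$
Since $A'$ accepts only positive $X_i'$, Lemma 1 gives
$$W_F(b)-r'+s\Gamma=W_{F'}(b)\ge W_F(b)-s^2+sc_2/2.$$
For $s\le c_2/4$, we obtain $\Gamma\ge c_2/4$ and $r'\le s$.

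*Step 3: the conclusion holds for $A'$.* Let
$$\kappa_i=\mathbb E[(X_i-m_i)\mathbf 1\{X_i'>\tau_i'\}\mid t_1,\dots,t_n]\in[0,m_i].$$
Then $\Gamma=\sum_i\mathbb E[\kappa_i\mathbf 1_{i\text{ reached}}]$. Let $\theta'_{-i}$ be the stopping time when $X_i$ is replaced by 0. It is independent of $X_i$, and it equals $\theta'$ unless $i$ is accepted. Hence
$$-\mathbb E[\theta'\Xi]=\sum_i\mathbb E\big[\kappa_i\mathbf 1_{i\text{ reached}}(\theta'_{-i}-t_i)\big].$$

Thresholds before time $1-\delta$ are at least $b_0\delta$, and $X_j'\le2X_j$. So a reached item has $\theta'_{-i}-t_i\ge\delta$ unless $t_i>1-2\delta$ or another value above $b_0\delta/2$ arrives in $(t_i,t_i+\delta]$. These exceptions have probability at most $2\delta+\delta u(b_0\delta/2)\le K\delta^{3/4}$. For a small absolute $\delta$, we conclude that
$$-\mathbb E[\theta'\Xi]\ge\delta\Big(\Gamma-K\delta^{3/4}\sum_im_i\Big)\ge\delta c_2/8=:2c_1.$$

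*Step 4: all good rules stop at nearly the same time.* Compare a rule of regret at most $r$ with the optimal rule, whose stopping time is $\theta^*$. Fix $\zeta>0$ and $0<y<b_0\zeta/2$. If the two rules agree until time $1-\zeta$, then $|\theta-\theta^*|\le\zeta$.

Otherwise their first disagreement is at an item with $\tau_i\ge b_0\zeta$. By (2), this item has $|X_i-\tau_i|>y$ with probability at most $r/y$. In the remaining case, $X_i>b_0\zeta/2$ and $|X_i-\tau_i|\le y$. Lemma 6 therefore gives
$$\mathbb E|\theta-\theta^*|\le\zeta+r/y+Ky^{3/4}u(b_0\zeta/2).$$
Choosing $\zeta$, then $y$, then $r$ small makes this uniformly small.

Apply this bound to the given rule and to $A'$. For small $\eta_0$, Cauchy–Schwarz gives
$$|\mathbb E[(\theta-\theta')\Xi]|\le(2L\,\mathbb E|\theta-\theta'|)^{1/2}\le c_1.\qquad∎$$

**Lemma 8 (quadratic growth).** If $F$ is regular and $b_1,b_2\in[0,1]$, then
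$$\max\{h_F(b_1),h_F(b_2)\}\ge c(b_1-b_2)^2.$$

*Proof.* Let $\eta>0$ bound both slacks. We may assume $\eta\le\min\{\eta_0,1/4\}$. Then $b_1,b_2\ge b_0$.

*Tilting keeps the slack small.* As measures, $F_i^s\ge(1-|s|)F_i$. So we can couple $X_i\sim F_i$ with $X_i^s\sim F_i^s$ so that they are equal on an event of probability $1-|s|$ that is independent of $X_i$. Simulating rules through this coupling, and through the analogous one for $F_i\ge F_i^s/(1+|s|)$, shows that the optimal thresholds satisfy $|\tau_i^s-\tau_i|\le|s|\tau_i$.

By (2) and Lemma 6, the optimal rule for $(F,b_j)$ has regret in $(F^s,b_j)$ at most
$$2\sum_i\mathbb E\big[|s|\tau_i\mathbf 1\{|X_i-\tau_i|\le|s|\tau_i\}\big]\le Ks^2\sum_i\mathbb EX_i^{7/4}\le Ks^2.$$
By (4), both the value of this rule and $M(F^s)$ are affine in $s$ up to $O(s^2)$. Hence
$$h_{F^s}(b_j)+h_{F^{-s}}(b_j)\le2\eta+Ks^2.$$
Take $s=\sqrt\eta$. Both terms on the left are nonnegative, so each is at most $K\eta$.

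*A mixed derivative.* Fix the optimal rule for $(F,\bar b)$, where $\bar b=(b_1+b_2)/2$. Put
$$\Phi_j=X_I+b_j\theta-\gamma(\max_iX_i+b_j).$$
We have $\mathbb E\Phi_j\le\eta$ and $\mathbb E\Phi_1+\mathbb E\Phi_2=2h_F(\bar b)\ge0$. So $|\mathbb E\Phi_j|\le\eta$. Also $\mathbb E[D_{\pm s}\Phi_j]\le h_{F^{\pm s}}(b_j)\le K\eta$. By (4), it follows that $|\mathbb E[\Phi_j\Xi]|\le K\sqrt\eta$.

Subtracting the cases $j=1,2$ gives
$$|b_1-b_2|\cdot|\mathbb E[\theta\,\Xi]|\le K\sqrt\eta.$$
By convexity $h_F(\bar b)\le\eta$, so Lemma 7 finishes the proof. ∎

## 4. The lower bounds in Theorems 1 and 2

For PS, put $C=C_{\rm PS}$ and use setting (A) with $\gamma=C$. For IID, put $C=C_{\rm IID}$ and use setting (B). Suppose that for every $n$ some $k$-sample algorithm has ratio $C-\varepsilon$. We show that $\varepsilon\ge c/k$. We may assume that $\varepsilon>0$ is below a small absolute constant.

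**A regular hard instance.** Choose a large $\Lambda$ with $3e^{-\Lambda}<\min\{\varepsilon,\Lambda^{-9}\}$. Take an instance $G$ with $M(G)=1$ and $W_G(0)\le C+e^{-\Lambda}$. In (B), also require $n^{-1/2}\le e^{-\Lambda}$.

Apply Lemma 3 with $v=0.8$ and set $b=T$. In the capped instance, replace by zero all outcomes outside the top mass $\Lambda$, if there are any. The resulting instance $F$ satisfies
$$b\le W_F(b)\le C+e^{-\Lambda},\qquad M(F)+b\ge1-e^{-\Lambda}.$$
So $F$ is normalized and $h_F(b)\le3e^{-\Lambda}<\varepsilon$. By Lemmas 4 and 5, $b\ge b_0$ and $F$ is regular.

In (A), add a set $H$ of at least $\varepsilon^{-2}$ null items. In (B), let $H=[n]$.

**Constraints on the algorithm.** Let $f(s)$ be the algorithm's expected stopping time when both samples and values come from $F^s$.

Replace each value in $H$, independently with probability $p$, by $p^{-2}$. As $p\to0$, the samples are unchanged with probability $1-o(1)$. The algorithm's ratio is then at most the left side of (3) plus $o(1)$. Hence
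$$f(s)\ge\gamma-2\varepsilon\qquad(|s|\le1/2).$$

On $F$ the algorithm earns at least $(\gamma-\varepsilon)M(F)$. So its regret $r$ in $(F,b)$ satisfies
$$r+b(f(0)-\gamma)\le h_F(b)+\varepsilon\le2\varepsilon.$$
It follows that
$$r\le4\varepsilon,\qquad f(s)-f(0)\ge-K\varepsilon.\tag{5}$$

**A Cramér–Rao argument.** Given the samples $\mathcal D$, put $\sigma=\mathbb E_F[\theta\mid\mathcal D]$ and $\psi=\mathbb E_F[\theta\,\Xi\mid\mathcal D]$. Then $|\psi|\le K$.

For fixed $\mathcal D$, the rule's value is an affine function of the salary that has slope $\sigma$ and lies below $W_F$. So Lemma 2(c) and (5) give $\operatorname{Var}\sigma\le K\varepsilon$. Lemma 7 gives $\mathbb E\psi\le-c_1$.

Let $s=a/\sqrt k$ with $0<a\le1/2$, and let $\mathcal L$ be the likelihood ratio of $\mathcal D$ under $F^s$ relative to $F$. By (4), $\operatorname{Var}\mathcal L\le e^{2La^2}-1\le Ka^2$. By (4) and Cauchy–Schwarz,
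$$f(s)=\mathbb E[\mathcal L(\sigma+s\psi)]+O(s^2)\le f(0)+Ka\sqrt\varepsilon-c_1s+Kas.$$
Take $a$ to be a small absolute constant. Then (5) gives $c_1s/2\le K\sqrt\varepsilon$, that is, $\varepsilon\ge c/k$. ∎

## 5. The upper bound in Theorem 1

We work in setting (A) and use three batches of $k$ rows. We may assume that $k$ exceeds a large absolute constant.

### The algorithm

1. **Truncate (batch 1).** Let $Q$ be the $\lceil0.95k\rceil$-th smallest row maximum. If $Q=0$, simply accept the first positive value. Otherwise rescale so that $Q=1/20$. Let the *floor* be the $\lceil2k\log k\rceil$-th largest entry of the batch, or $-\infty$ if there are fewer entries. Replace every subsequent draw $X_i$ by
$$Y_i=\min(X_i,1)\,\mathbf 1\{X_i\text{ ranks above the floor}\}.$$
In this section, $F$, $u$, $W$ and $h$ refer to the values $Y_i$.

2. **Estimate (batch 2).** Let $\widehat W$ be the function (1) for the product of the empirical distributions. Compute a table $w$ with $\widehat W\le w\le\widehat W+1/k$ for $\beta\le1/2$.

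3. **Calibrate (batch 3).** Divide $[0,1/2]$ into $\lceil\sqrt k\rceil$ equal intervals. Give each row $r$ fresh arrival times. For each grid point $b$, let $\theta_r(b)$ be the stopping time of $A(w,b)$ on row $r$, and interpolate linearly between grid points. Let $\hat z$ be the least $z$ with
$$\sum_{r=1}^k\theta_r(z)\ge\gamma(k+1),$$
or $1/2$ if there is none. Round $\hat z$ randomly, without bias, to an adjacent grid point $\hat b$.

4. **Run** $A(w,\hat b)$.

### Truncation

By Chernoff bounds, the following hold except with probability $e^{-ck}$ over batch 1:

- $\mathbb P(\max_iX_i>Q)\le0.1$ and $\mathbb P(\max_iX_i\ge Q)\ge0.01$;
- the mass above the floor is at most $4\log k$, and it is at least $\log k$ if the floor is finite.

Fix such a batch. If $Q=0$, the algorithm earns at least $0.9\sum_i\mathbb EX_i$, so assume $Q>0$.

The mass above $Q$ is at most $-\log0.9<0.11$. In particular, the floor is at most $Q$. Put $T=\sum_i\mathbb E(X_i-1)^+$. Since $M(F)\ge\mathbb E\min(\max_iX_i,1)-1/k$, the instance $F$ is normalized, and
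$$u(0)\le4\log k,\qquad \frac1{2000}\le\mathbb E\max_iX_i\le M(F)+T+\frac1k.\tag{6}$$

### Estimation

The next proof charges variance to the growth of the value function. This idea was used for a fixed arrival order in [JKMS24].

**Lemma 9.** Fix $(\beta,S)$ and $x\in[0,1]$, and put $\lambda_x=\sqrt{k/(x+16/k)}$. The probability that $x$ lies weakly between $W(\beta,S)$ and $w(\beta,S)$ is at most $Ke^{-\lambda_x|x-W(\beta,S)|}$.

*Proof.* Write $\lambda=\lambda_x\le k/4$ and $\kappa=4\lambda^2/k\le\lambda$. Define the jointly convex function
$$\Psi(\hat a,a)=e^{-\kappa\hat a}\cosh(\lambda(\hat a-a)).$$
We show by induction on $|S|$ that $\mathbb E\Psi(\widehat W(\beta,S),W(\beta,S))\le1$ for all $\beta$. This is clear for $S=\emptyset$.

Adding the same nonnegative number to both arguments does not increase $\Psi$. So by Jensen's inequality we may fix $U$ and $j$ in (1) and drop the term $\beta U$.

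Let $\hat a$ and $a$ be the two continuation values. Condition on $\hat a$, which is independent of the samples of item $j$. Let $\bar Z$ be the empirical mean of $(Y_j-\hat a)^+\in[0,1]$, and let $\mu$ be its true mean. Put $\phi(z)=\mathbb E\max(Y_j,z)$. The updated pair is
$$(\hat a+\bar Z,\ \phi(a)),\qquad\text{where }\hat a+\bar Z=\phi(\hat a)+\bar Z-\mu.$$

Using $e^z\le1+z+z^2$ for $|z|\le1$, we get
$$\mathbb Ee^{\pm\lambda(\bar Z-\mu)-\kappa\bar Z}\le e^{-\kappa\mu+4\lambda^2\mu/k}=1.$$
Since $\phi$ is 1-Lipschitz, the conditional mean of $\Psi$ at the updated pair is at most $\Psi(\hat a,a)$. This completes the induction.

Finally, suppose $x$ lies between $W$ and $w$. Since $\kappa\le\lambda\le k/4$ and $\kappa x\le4$, we have $\Psi(\widehat W,W)\ge\frac12e^{\lambda|x-W|-5}$. Apply Markov's inequality. ∎

Let $R_b$ be the regret of $A(w,b)$ in $(F,b)$. It is a function of batch 2.

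**Lemma 10.** For all $b\in[0,1/2]$, $\|R_b\|_{20}\le K(\log k)/\sqrt k$. If $F$ is regular and $b\ge b_0$, then $\|R_b\|_2\le K/k$.

*Proof.* Neither $A(w,b)$ nor the optimal rule accepts a zero. By (2), Lemma 9 and Minkowski's inequality,
$$\|R_b\|_p\le K\sum_i\mathbb E\Big[\mathbf 1_{Y_i>0}\,|Y_i-\tau_i|\,e^{-\lambda_{Y_i}|Y_i-\tau_i|/p}\Big].$$
This is at most $Kp\,u(0)/\sqrt k$, which proves the first bound.

For the second bound, take $p=2$ and condition on $Y_i=x>0$. Put $y=x+16/k$ and $\lambda=\lambda_x$, and note that $\lambda|y-x|\le4$. By Lemma 6, the conditional expectation is at most
$$\frac K\lambda\int_0^\infty z^{-1/4}e^{-\lambda|y-z|/4}\,dz\le\frac{Ky^{-1/4}}{\lambda^2}=\frac{Ky^{3/4}}k,$$
where we split the integral at $z=y/2$. Summing over the items gives
$$\|R_b\|_2\le\frac Kk\Big(\sum_i\mathbb EY_i^{3/4}+u(0)k^{-3/4}\Big)\le\frac Kk.\qquad∎$$

Call batch 2 *good* if:

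- it has at most $8k\log k$ nonzero entries;
- it has at most $0.2k$ entries above $1/20$;
- $R_b\le k^{-2/5}$ at every grid point.

Chernoff bounds and the 20th-moment bound show that batch 2 is good with probability $1-O(1/k)$.

For a good batch, all thresholds are at most $1/2+1/20+0.2+1/k<1$. So a reached item with $X_i>1$ is always accepted.

For a good batch, $\widehat W(\beta,S)$ also depends on only $O(k\log k)$ items. The recursion (1) is 1-Lipschitz, so discretizing it approximates $\widehat W$ within $1/(2k)$ in time $2^{O(k\log k)}$. Adding $1/(2k)$ and taking running maxima gives the table $w$. The algorithm may abort if the batch has too many nonzero entries.

### Calibration

Fix a good batch 2 and put $\rho(z)=\mathbb E\theta_r(z)$. At $b=1/2$, all thresholds before time $0.9$ are at least $1/20$. Therefore $\rho(1/2)\ge0.81$.

The next lemma uses the exchangeability argument of conformal risk control [ABF+24].

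**Lemma 11.**

(a) $\mathbb E\rho(\hat b)\ge\gamma-e^{-ck}$ and $\mathbb E[\hat b(\rho(\hat b)-\gamma)]\le K/\sqrt k$.

(b) If $\rho(b')\le\gamma-c_0$ at some grid point $b'\ge b_0$, then
$$\mathbb P(\hat b<b_0)\le e^{-ck},\qquad\mathbb E\rho(\hat b)\le\gamma+K/k,\qquad\mathbb E(\rho(\hat b)-\gamma)^2\le K/k.$$

*Proof.* Add an independent row and let $\Sigma=\sum_{r\le k+1}\theta_r$. Let $z_-$ and $z_+$ be the least points where $\Sigma$ reaches $\gamma(k+1)$ and $\gamma(k+1)+1$ respectively, with default value $1/2$. Then $z_-\le\hat z\le z_+$.

We have $\mathbb E\rho(\hat b)=\mathbb E\theta_{k+1}(\hat z)$, and $z_\pm$ are symmetric in the rows. Hence
$$\frac{\mathbb E\Sigma(z_-)}{k+1}\le\mathbb E\rho(\hat b)\le\frac{\mathbb E\Sigma(z_+)}{k+1}.$$
By Hoeffding's inequality at $z=1/2$, we have $\Sigma(z_-)\ge\gamma(k+1)$ except with probability $e^{-ck}$. Under the hypothesis of (b), Hoeffding's inequality at $z=0$ and continuity give $\Sigma(z_+)\le\gamma(k+1)+1$ except with probability $e^{-ck}$. This proves both bounds on $\mathbb E\rho(\hat b)$.

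Let $\bar\theta=\frac1k\sum_{r\le k}\theta_r$ and $\Delta=\sup_z|\bar\theta(z)-\rho(z)|$. Write $\theta_r(z)=\int_0^1\mathbf 1\{\theta_r(z)>y\}\,dy$. Each indicator is monotone in $z$, so DKW and Jensen's inequality give $\mathbb E\Delta^2\le1/k$.

If $\hat z>0$, then $\rho(\hat z)\le\gamma+1/k+\Delta$. Together with $|\hat b-\hat z|\le k^{-1/2}$ and $\mathbb E[\rho(\hat b)\mid\hat z]=\rho(\hat z)$, this completes (a).

In (b), except with probability $e^{-ck}$, we have $\hat z\ge b'$ and $\bar\theta(\hat z)=\gamma(1+1/k)$. On this event, Lemma 2(a) gives $|\rho(\hat b)-\rho(\hat z)|\le K/\sqrt k$. So $|\rho(\hat b)-\gamma|\le\Delta+K/\sqrt k$, which completes (b). ∎

### Completing the proof

Given $\hat b$, the expected truncated reward is $W_F(\hat b)-R_{\hat b}-\hat b\rho(\hat b)$. By Lemma 2(b), the parts of the values above 1 add at least $T\rho(\hat b)$. So for a good batch 2, the expected reward is at least
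$$(\gamma-e^{-ck})(M(F)+T)+\mathcal E,\qquad\mathcal E:=\mathbb E\big[h(\hat b)-R_{\hat b}-\hat b(\rho(\hat b)-\gamma)\big].$$
Rewards are nonnegative, and bad batches have probability $O(1/k)$. By (6), it suffices to show that $\mathcal E\ge-K/k$ on average over good batches.

Let $b^*$ minimize $h$ on $[0,1/2]$.

**Case 1: $h(b^*)\ge k^{-1/3}$.** Lemma 11(a) gives $\mathcal E\ge k^{-1/3}-k^{-2/5}-K/\sqrt k\ge0$.

**Case 2: $h(b^*)<k^{-1/3}$.** Since $k^{-1/3}<(4\log k)^{-9}$ for large $k$, Lemma 5 shows that $F$ is regular. By Lemma 8, there is an absolute $c_3>0$ with
$$h(b)\ge2c_3(b-b^*)^2\qquad\text{on }[0,1/2].$$

By Lemma 4, $b^*>2b_0$. Take a grid point $b'\in[b_0,2b_0]$. Evaluating $A(w,b')$ at salary $b^*$ gives
$$(b^*-b')(\rho(b')-\gamma)\le h(b^*)-h(b')+R_{b'}\le-c_0/2.$$
So $\rho(b')\le\gamma-c_0$, and Lemma 11(b) applies. We also have
$$\hat b(\rho(\hat b)-\gamma)\le b^*(\rho(\hat b)-\gamma)+c_3(\hat b-b^*)^2+\frac{(\rho(\hat b)-\gamma)^2}{4c_3}.$$
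Combining these facts,
$$\mathcal E\ge-\frac Kk-\sum_{\text{grid }b\ge b_0}\big(R_b-c_3(b-b^*)^2\big)^+.$$

By Lemma 10 and $(r-a)^+\le\min\{r,r^2/a\}$, the mean of the term indexed by $b$ is at most
$$K\min\Big\{\frac1k,\ \frac1{k^2(b-b^*)^2}\Big\}.$$
The grid spacing is $\Theta(k^{-1/2})$, so these terms sum to $O(1/k)$. This proves Theorem 1. ∎

## 6. Free order: proof of Theorem 3

Let $q_i(x)$ be the probability that all items other than $i$ rank below $x$. We aim to accept item $i$, given its value $x$, with probability about $\gamma q_i(x)$. For known distributions, this item-wise target is the design principle of [PT26].

We use two batches of $k$ rows, with $k$ large, and put $\delta=2\sqrt{(\log k)/k}$.

### Buckets and targets

Assign the items independently and uniformly to $k$ buckets. Append to each bucket a virtual null item, inspected last within its bucket. Let $Y_g$ be the maximum in bucket $g$, and let $Y_{-g}=\max_{g'\ne g}Y_{g'}$. Let $Q_g$ be the distribution function of $Y_{-g}$. Because of the tie-breaking labels, it has no atoms.

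Let $y_{g,1}<\dots<y_{g,k}$ be the values of $Y_{-g}$ in batch 1. The numbers $Q_g(y_{g,j})$ are uniform order statistics. Apply the Chernoff bound with $\mathrm{KL}(a\|p)\ge(\sqrt a-\sqrt p)^2$ and take a union bound. With probability at least $1-1/k$,
$$\Big|\sqrt{Q_g(y_{g,j})}-\sqrt{j/k}\Big|\le\delta\quad\text{for all }g,j.\tag{7}$$
Fix the buckets and a batch satisfying (7).

A *target* is a pair $\alpha=(g,j)$ with $\sqrt{j/k}\ge3\delta$. Its *level* is $y_\alpha$. Put $c_\alpha=(\sqrt{j/k}-\delta)^2$, so that
$$4\delta^2\le c_\alpha\le Q_g(y_\alpha).$$

A *plan* $P$ consists of an order $\prec$ on the buckets and thresholds $\tau_g$. Each $\tau_g$ is either $\infty$ or the level of a target of bucket $g$. The plan inspects the buckets in order and accepts the first item above its bucket's threshold.

An *array* $f$ assigns to each bucket a nondecreasing $[0,1]$-valued function $f_g$ on the set of all levels, with $f_g(\infty)=1$. For a target $\alpha$ of bucket $g$, define
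$$r_\alpha(P,f)=\mathbf 1\{\tau_g\le y_\alpha\}\prod_{g'\prec g}f_{g'}(\tau_{g'}),\qquad Q_\alpha(f)=\prod_{g'\ne g}f_{g'}(y_\alpha).$$
The *true array* $f^*$ consists of the distribution functions of the $Y_g$. Thus $r_\alpha(P,f^*)$ is the probability of reaching $g$ with a threshold at most $y_\alpha$.

**Lemma 12.** For every array $f$ and all weights $v_\alpha\ge0$, some plan $P$ satisfies
$$\sum_\alpha v_\alpha r_\alpha(P,f)\ge\gamma\sum_\alpha v_\alpha Q_\alpha(f).$$

*Proof.* We use Myerson's ironing [M81]. There are finitely many plans, so by continuity we may assume that each $f_g$ is strictly increasing with values in $(0,1)$. Identify the levels with real numbers and extend $f_g$ to a continuous, strictly increasing distribution function. In this proof, let $Y_g\sim f_g$ independently and $U_g=1-f_g(Y_g)$.

Define
$$\phi_g(p)=\sum_{\alpha\text{ of bucket }g}v_\alpha\mathbf 1\{1-f_g(y_\alpha)\le p\},$$
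and let $\bar\phi_g$ be its least concave majorant on $[0,1]$. Consider the free-order instance with values $Z_g=\bar\phi_g'(U_g)\ge0$. Since $\mathbb E[Z_g\mathbf 1_{U_g\le p}]=\bar\phi_g(p)$,
$$\mathbb E\max_gZ_g\ge\sum_g\mathbb E[Z_g\mathbf 1_{Y_g>Y_{-g}}]=\sum_g\mathbb E\,\bar\phi_g(1-f_g(Y_{-g}))\ge\sum_\alpha v_\alpha Q_\alpha(f).$$

An optimal rule for this instance uses a fixed order (adaptive ordering does not help [H83]). Since $Z_g$ is nonincreasing in $U_g$, the rule accepts $g$ when $U_g\le p_g$, for some numbers $p_g$. Hence
$$\sum_g\bar\phi_g(p_g)\prod_{g'\prec g}(1-p_{g'})\ge\gamma\,\mathbb E\max_gZ_g.$$

Choose independent random $\tilde p_g\in[0,1]$ with $\mathbb E\tilde p_g=p_g$ and $\mathbb E\phi_g(\tilde p_g)=\bar\phi_g(p_g)$. By independence, some realization satisfies the same inequality with $\phi_g,\tilde p_g$ in place of $\bar\phi_g,p_g$.

Round each $\tilde p_g$ down to the nearest number that is either 0 or of the form $1-f_g(y_\alpha)$ for a target $\alpha$ of $g$. This preserves $\phi_g(\tilde p_g)$ and can only increase the products. The rounded numbers define the required plan. ∎

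**Lemma 13.** Given weights $v_\alpha\ge0$, and without knowing $f^*$, one can compute in time $2^{\mathrm{poly}(k)}$ a distribution $\mu$ on plans such that
$$\sum_\alpha v_\alpha\,\mathbb E_{P\sim\mu}r_\alpha(P,f^*)\ge\sum_\alpha v_\alpha(\gamma c_\alpha-1/k).$$

*Proof.* Call an array *feasible* if $Q_\alpha(f)\ge c_\alpha$ for all $\alpha$. Consider the finite zero-sum game with payoff $\sum_\alpha v_\alpha r_\alpha(P,f)$. One player picks a plan, and the other picks a feasible array whose entries are multiples of $k^{-2}$.

For any distribution on feasible arrays, the entrywise geometric mean $\bar f$ is a feasible array. By the AM–GM inequality, $\mathbb E_fr_\alpha(P,f)\ge r_\alpha(P,\bar f)$. Lemma 12 and the minimax theorem now show that the game has value at least $\gamma\sum_\alpha v_\alpha c_\alpha$. Let $\mu$ be an optimal strategy, found by linear programming.

Rounding $f^*$ up to multiples of $k^{-2}$ gives a feasible array and changes each $r_\alpha$ by at most $1/k$. ∎

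### Meeting all targets

We use the Prod update [CMS07] with individual rates $\eta_\alpha=\delta/\sqrt{c_\alpha}\le1/2$. Start with $\omega_{1,\alpha}=1$. For $t=1,\dots,k$:

1. Obtain $\mu_t$ from Lemma 13 with weights $\eta_\alpha\omega_{t,\alpha}$.
2. For each target $\alpha=(g,j)$, let $Z_{t,\alpha}$ be the probability that a plan drawn from $\mu_t$, run on row $t$ of batch 2, reaches $g$ with $\tau_g\le y_\alpha$.
3. Set $\omega_{t+1,\alpha}=\omega_{t,\alpha}\big(1+\eta_\alpha(\gamma c_\alpha-Z_{t,\alpha})\big)$.

Finally, choose $t$ uniformly and run a plan drawn from $\mu_t$ on the real values.

Given the past, $Z_{t,\alpha}$ has mean $\mathbb E_{P\sim\mu_t}r_\alpha(P,f^*)$. So the final plan reaches $g$ with $\tau_g\le y_\alpha$ with probability $\bar r_\alpha:=\frac1k\sum_t\mathbb EZ_{t,\alpha}$.

By Lemma 13, the expected total weight grows by a factor of at most $1+1/k$ per round. There are at most $k^2$ targets, so
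$$\mathbb E\log\omega_{k+1,\alpha}\le\log(ek^2)\le k\delta^2.$$
Use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, and $(\gamma c_\alpha-Z)^2\le\gamma c_\alpha+Z$ for $Z\in[0,1]$. We obtain
$$\eta_\alpha(\gamma c_\alpha-\bar r_\alpha)-\eta_\alpha^2(\gamma c_\alpha+\bar r_\alpha)\le\delta^2.$$
Either $\bar r_\alpha\ge\gamma c_\alpha$, or $\gamma c_\alpha+\bar r_\alpha\le2c_\alpha$. In both cases,
$$\bar r_\alpha\ge\gamma c_\alpha-3\delta\sqrt{c_\alpha}.$$

Now let $x$ satisfy $\sqrt{Q_g(x)}\ge5\delta$, and let $j$ be the largest index with $y_{g,j}<x$. By (7), $\alpha=(g,j)$ is a target and $\sqrt{Q_g(x)}-3\delta\le\sqrt{c_\alpha}\le\sqrt{Q_g(x)}$. Therefore
$$\mathbb P(g\text{ is reached and }\tau_g<x)\ge\Big(\gamma Q_g(x)-9\delta\sqrt{Q_g(x)}\Big)^+.\tag{8}$$
For all other $x$, the right side of (8) is zero. It is also nondecreasing in $Q_g(x)$.

### From buckets to items

Put $\Lambda=2+\log k$. Let $a$ be the point above which the real items have mass $\Lambda$, or $-\infty$ if $n\le\Lambda$. For item $i$ in bucket $g$, let $\pi_i$ be the mass above $a$ of the other real items in $g$. Over the random buckets, $\mathbb E\pi_i\le\Lambda/k$.

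If $\pi_i\le1$, then $Q_g(a)\le e^{2-\Lambda}=1/k<4\delta^2$. So every threshold used for $g$ exceeds $a$, and another item of $g$ preempts $i$ with probability at most $\pi_i$.

The event in (8) is independent of the values in $g$, and $Q_g(x)\ge q_i(x)$ for $x>0$. Averaging over the buckets and batch 1 gives, for $x>0$,
$$\mathbb P(i\text{ accepted}\mid X_i=x)\ge\Big(1-\frac{\Lambda+1}k\Big)\Big(\gamma q_i(x)-9\delta\sqrt{q_i(x)}\Big)^+.$$

We have $\sum_i\mathbb E[X_iq_i(X_i)]=M(F)$. For the error term, an outcome with mass $v$ above it has $q_i\le e^{1-v}$. So for every $x\ge0$,
$$\sum_i\mathbb E\Big[\mathbf 1_{X_i>x}\sqrt{q_i(X_i)}\Big]\le\int_0^{u(x)}e^{(1-v)/2}\,dv\le4\big(1-e^{-u(x)}\big)\le4\,\mathbb P(\max_iX_i>x).$$
Integrating over $x$ gives $\sum_i\mathbb E[X_i\sqrt{q_i(X_i)}]\le4M(F)$.

The algorithm therefore earns at least
$$\Big(1-\frac{\Lambda+1}k\Big)(\gamma-36\delta)\,M(F),$$
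which proves Theorem 3. ∎

## References

- [ABF+24] A. Angelopoulos, S. Bates, A. Fisch, L. Lei, T. Schuster. Conformal risk control. ICLR 2024.
- [CCES24] J. Correa, A. Cristi, B. Epstein, J. Soto. Sample-driven optimal stopping: from the secretary problem to the i.i.d. prophet inequality. *Math. Oper. Res.*, 2024. arXiv:2011.06516.
- [CDFS19] J. Correa, P. Dütting, F. Fischer, K. Schewior. Prophet inequalities for i.i.d. random variables from an unknown distribution. EC 2019.
- [CFH+17] J. Correa, P. Foncea, R. Hoeksma, T. Oosterwijk, T. Vredeveld. Posted price mechanisms for a random stream of customers. EC 2017.
- [CHLT25] Z. Chen, Z. Huang, D. Li, Z. G. Tang. Prophet secretary and matching: the significance of the largest item. SODA 2025.
- [CMS07] N. Cesa-Bianchi, Y. Mansour, G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.
- [CSZ21] J. Correa, R. Saona, B. Ziliotto. Prophet secretary through blind strategies. *Math. Program.*, 2021.
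- [CZ24] A. Cristi, B. Ziliotto. Prophet inequalities require only a constant number of samples. STOC 2024. arXiv:2311.09141.
- [GMS23] G. Giambartolomei, F. Mallmann-Trenn, R. Saona. Prophet inequalities: separating random order from order selection. arXiv:2304.04024.
- [H83] T. Hill. Prophet inequalities and order selection in optimal stopping problems. *Proc. Amer. Math. Soc.*, 1983.
- [HK82] T. Hill, R. Kertz. Comparisons of stop rule and supremum expectations of i.i.d. random variables. *Ann. Probab.*, 1982.
- [JKMS24] B. Jin, T. Kesselheim, W. Ma, S. Singla. Sample complexity of posted pricing for a single item. arXiv:2406.00819.
- [K86] R. Kertz. Stop rule and supremum expectations of i.i.d. random variables: a complete comparison by conjugate duality. *J. Multivariate Anal.*, 1986.
- [M81] R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.
- [PT26] B. Peng, Z. G. Tang. Order-selection prophet inequality (almost) goes i.i.d. arXiv:2610.34892.
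- [RWW20] A. Rubinstein, J. Wang, S. M. Weinberg. Optimal single-choice prophet inequalities from samples. ITCS 2020.
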